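\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathsf M}
\newcommand{\prob}{\mathcal P}
\newcommand{\law}{\mathcal L}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\inlaw}{\stackrel{d}{\to}}

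\title[Filtered processes form a Polish space]{A short proof that filtered processes\\ form a Polish space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B10, 60G07, 60G44}
\keywords{adapted distribution, prediction process, Prohorov's theorem}

\begin{document}

\begin{abstract}
Beiglb\"ock, Pammer, Schrott and Zhang represented continuous-time filtered processes, up to Hoover--Keisler equivalence, as martingale laws on a nested path space. They proved that the equivalence classes form a Polish space in which Prohorov's criterion holds. We give a short, self-contained proof of these results.

The limit of a sequence of processes is built in a Hilbert cube, from the values of countably many bounded martingales at rational times. A telescoping $L^2$-estimate then gives the convergence of all iterated prediction processes. Neither the Meyer--Zheng compactness theorem nor the closedness of the set of martingale laws is needed.
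\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
The law of a process does not tell us when its randomness is revealed. The adapted distribution of Hoover--Keisler \cite{HK84,Ho91} records this as well. Beiglb\"ock, Pammer, Schrott and Zhang \cite{BPSZ} determined which measures are adapted distributions and showed that these measures form a Polish space.

The difficult part is compactness. In \cite{BPSZ}, the compactness theorem of Meyer--Zheng \cite{MZ84} is extended to measure-valued martingales and then iterated. This yields a limit measure on a nested path space. A closedness argument and the representation theorem then show that this measure comes from a process. The path spaces involved are not Polish, and evaluation at a fixed time is not continuous on them.

We construct the limit process first. We sample countably many bounded martingales at rational times, take a limit in law in a Hilbert cube, and let the limit variables generate a filtration. It remains to show that the prediction processes converge. For this it is enough to know that a martingale bounded by $1$ lies within $k^{-1/2}$, in $L^2(\P\otimes dt)$, of the step process formed from its values at $1/k,2/k,\dots,1$.

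\subsection{The iterated prediction process}
We use the setting of \cite{BPSZ}. Let $\lambda=\frac12(\mathrm{Leb}+\delta_1)$ on $[0,1]$. For a separable metrizable space $E$, let $\prob(E)$ be the set of Borel probabilities with the weak topology. Let $D(E)$ be the set of \cadlag{} paths $[0,1]\to E$ with the topology of convergence in $\lambda$-measure (the Meyer--Zheng topology). Put
\[
\M_0=\big(D([0,1];\R^d),J_1\big),\qquad \M_{r+1}=D(\prob(\M_r)),\qquad
\M_\infty=D\Big(\prod_{r\ge0}\prob(\M_r)\Big)=\prod_{r\ge1}\M_r .
\]
The last identification holds because both the \cadlag{} property and convergence in measure can be checked coordinatewise.

\begin{definition}
A \emph{filtered process} $\X=(\Omega,\F,\P,(\F_t)_{t\in[0,1]},X)$ is a stochastic basis with the usual conditions, together with an adapted process $X$ with paths in $\M_0$. Its \emph{prediction processes} are the \cadlag{} processes given by
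\[
\pp^0(\X)=X,\qquad \pp^{r+1}_t(\X)=\law(\pp^r(\X)\mid\F_t),\qquad \pp^\infty(\X)=(\pp^r(\X))_{r\ge1}.
\]
Its \emph{adapted distribution} is $\law(\pp^\infty(\X))\in\prob(\M_\infty)$.
\end{definition}

The existence of these processes is proved in Lemma~\ref{lem:exist}.

\subsection{Adapted distributions as martingale laws}
Write $p(f)=\int f\,dp$ and $e_t(x)=x_t$, and let $Z=(Z^r)_{r\ge1}$ be the canonical process on $\M_\infty$. A probability $\mu$ on $\M_\infty$ is a \emph{martingale measure} if $(Z^r_t(f))_t$ is a $\mu$-martingale in the filtration generated by $Z$, for all $r\ge1$ and all bounded Borel $f\colon\M_{r-1}\to\R$. It is \emph{consistently terminating} if in addition
\begin{enumerate}[label=(T\arabic*)]
\item for each $t$, the measure $(e_t)_\#Z^1_t$ is a.s.\ a Dirac measure;
\item for each $r\ge1$, we have $Z^{r+1}_1=\delta_{Z^r}$ a.s.
\end{enumerate}
Define $Z^0$ by $\delta_{Z^0}=Z^1_1$ where $Z^1_1$ is a Dirac measure, and as a fixed point of $\M_0$ elsewhere. With $(\F_t)$ the usual $\mu$-augmentation of the filtration generated by $Z$, set
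\[
\X^\mu=(\M_\infty,\F_1,\mu,(\F_t)_{t\in[0,1]},Z^0).
\]

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BPSZ}}]\label{thm:rep}
The adapted distributions of filtered processes are exactly the consistently terminating martingale measures. For each such measure $\mu$, the tuple $\X^\mu$ is a filtered process with adapted distribution $\mu$.
\end{theorem}

\subsection{The space of filtered processes}
Identifying processes with equal adapted distributions gives a set $\FP$, which we regard as a subspace of $\prob(\M_\infty)$. Its topology is the \emph{adapted weak topology}.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{BPSZ}}]\label{thm:main}
The space $\FP$ is Polish. A set $\mathcal A\subseteq\FP$ is relatively compact if and only if $\{\law(X):\X\in\mathcal A\}$ is relatively compact in $\prob(\M_0)$.
\end{theorem}

The two further consequences drawn in \cite{BPSZ} also follow.

\begin{corollary}\label{cor:intro}
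Every element of $\FP$ has a representative on a completed standard Borel probability space. Every continuous map $\FP\to\FP$ with relatively compact range has a fixed point.
\end{corollary}

\subsection{Related literature}
Prediction processes are due to Knight \cite{Kn75}, and Aldous \cite{Al81} used them to compare processes. Their iteration goes back to Hoover--Keisler \cite{HK84,Ho91}. For random variables with a filtration, the compactness criterion is due to Hoover \cite[Theorem~4.3]{Ho91}, whose argument also applies \cite{MZ84} repeatedly. Kurtz \cite{Ku91} treats the Meyer--Zheng conditions for more general state spaces. The paper \cite{BBPSZ} builds on \cite{BPSZ} to metrize $\FP$ by an adapted Wasserstein distance.

Our contribution is the proof of Theorem~\ref{thm:select}, which combines familiar ingredients. Extraction along the rationals is the device of Helly's selection theorem. Describing a filtered process by iterated conditional expectations at a dense set of times is an idea of \cite{HK84}; see also \cite[Section~7]{BPSZ}. Orthogonality of increments is used in \cite[Section~3.2]{BPSZ} to compare a martingale with its local time averages, and Lemma~\ref{lem:grid} is an elementary relative of that estimate. The passage from step processes to their limits is the argument of \cite[Theorem~3.2]{Bi99}. The induction in Proposition~\ref{prop:rep}, the complete metric in Corollary~\ref{cor:FR} and the fixed point argument follow \cite{BPSZ}. They are short already, and we include them with proofs.

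\subsection{Structure of the paper}
Section~\ref{sec:prelim} places the path spaces inside a Hilbert space. Section~\ref{sec:mart} contains two lemmas on martingales. Section~\ref{sec:FR} proves the results for random variables with a filtration, and Section~\ref{sec:adapted} deduces the statements above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $Q=\Q\cap[0,1]$. We realize the Hilbert cube as
\[
K=\prod_{j\ge1}[0,2^{-j}]\subseteq\ell^2 .
\]
On $K$ the norm $|\cdot|$ is at most $1$ and induces the product topology. We write $L=L^2(\lambda;\ell^2)$, with norm $\|\cdot\|$.

All spaces are separable and metrizable, hence homeomorphic to subsets of $K$. A space is \emph{Lusin} if this subset can be chosen Borel. Polish spaces are Lusin, and every probability on a Lusin space is tight. We use the following textbook facts on weak convergence \cite{Bi99,EK86}.
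\begin{enumerate}[label=(W\arabic*)]
\item If $E$ is a subspace of $E'$, then $\prob(E)$ is a subspace of $\prob(E')$. (This is the portmanteau theorem for open sets.)
\item If $E$ is compact or Polish, then so is $\prob(E)$.
\item Convergence in law can be tested with bounded Lipschitz functions. In a countable product it can be tested on the finite subproducts.
\item If $V^n\inlaw V$ and all $V^n$ lie a.s.\ in a fixed closed set, then so does $V$.
\end{enumerate}

\subsection{Test maps}\label{ssec:test}
A \emph{test map} of $E$ is a continuous $\phi\colon E\to K$ such that $p\mapsto p(\phi)$ is a topological embedding of $\prob(E)$ into $K$.

Every $E$ has a test map. Indeed, let $E\subseteq K$, choose continuous $g_j\colon K\to[0,1]$ with dense span in $C(K)$, and put $\phi=(2^{-j}g_j)_j$. Then $p\mapsto p(\phi)$ is continuous and injective on the compact space $\prob(K)$, so it is an embedding, and (W1) applies. We may also insert countably many prescribed continuous functions $E\to[0,1]$ into the list $(g_j|_E)_j$, since further continuous coordinates do not spoil an embedding.

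For a test map $\phi$, the metric $|p(\phi)-p'(\phi)|$ on $\prob(E)$ is bounded and compatible. For bounded functions, convergence in measure is convergence in $L^2$. Therefore
\begin{equation}\label{eq:J}
J\colon D(\prob(E))\to L,\qquad (Jz)_t=z_t(\phi),\qquad\text{is a topological embedding.}
\end{equation}
In particular, all the spaces $\M_r$ are separable and metrizable.

The Borel $\sigma$-algebra of $D(\prob(E))$ is generated by the evaluations $e_t$. On the one hand, each $z\mapsto\langle Jz,h\rangle$, $h\in L$, is measurable with respect to the evaluations, by right-continuity and Fubini's theorem. On the other hand, $e_1$ is continuous because $\lambda(\{1\})>0$, and for $t<1$ the map $z\mapsto z_t(\phi)=\lim_m m\int_t^{t+1/m}z_s(\phi)\,ds$ is a pointwise limit of continuous maps.

\section{Two lemmas on martingales}\label{sec:mart}
In this section $(\F_t)_{t\in[0,1]}$ satisfies the usual conditions.

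\subsection{Existence of prediction processes}
The first lemma is only needed to make the definitions meaningful.

\begin{lemma}\label{lem:exist}
Let $\xi$ be an $E$-valued random variable with tight law. Then $(\law(\xi\mid\F_t))_t$ has an a.s.\ unique version with paths in $D(\prob(E))$. The law of this version is tight on $D(\prob(E))$.
\end{lemma}

\begin{proof}
Two such versions agree a.s.\ on $Q$, which gives uniqueness. For existence let $E\subseteq K$, and let $\phi$ be a test map of $K$. By Doob's regularization theorem, applied to each coordinate, $\E[\phi(\xi)\mid\F_t]$ has a \cadlag{} version. Almost surely this version lies in the compact set $\{p(\phi):p\in\prob(K)\}$ at all rational times, hence at all times. So $\law(\xi\mid\F_t)$ has a \cadlag{} version $Z$ with values in $\prob(K)$.

Choose compact sets $C_k\subseteq E$ with $\P(\xi\notin C_k)\le4^{-k}$. Doob's maximal inequality gives
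\[
\P\Big(\sup_{q\in Q}Z_q(K\setminus C_k)>2^{-k}\Big)\le2^{-k}.
\]
The sets $A_m=\{p\in\prob(K):p(C_k)\ge1-2^{-k}\text{ for all }k\ge m\}$ are increasing, compact and contained in $\prob(E)$. By the Borel--Cantelli lemma, a.s.\ some $A_m$ contains every $Z_q$, $q\in Q$. Then $Z\in D(A_m)\subseteq D(\prob(E))$.

With the $J_1$-topology, $D(A_m)$ is Polish and its Borel sets are generated by the evaluations \cite[Chapter~3]{EK86}. So the law of $Z$ on the event $\{Z\in D(A_m)\}$ is tight for $J_1$, and hence for the coarser topology of convergence in measure. These events increase to an event of probability one.
\end{proof}

\begin{remark}
We iterate tightness of laws, whereas \cite[Section~2.3]{BPSZ} iterates the Lusin property of the spaces. The reason is that, contrary to what is stated there, $D(E)$ need not be Lusin when $E$ is. For compact $C\subseteq[0,1]$, the path $t\mapsto\max(\{0\}\cup(C\cap[0,t]))$ is \cadlag, depends measurably on $C$, and belongs to $D(\Q)$ exactly when $C\subseteq\Q$. By a theorem of Hurewicz \cite[Section~27.B]{Ke95}, these sets $C$ do not form a Borel family. So $D(\Q)$ is not Borel in $D(\R)$, and therefore not Lusin. See \cite{Ko99} for related results. Our proofs show that the theorems of the introduction are unaffected.
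\end{remark}

\subsection{Approximation on a grid}
For $k\in\N$ define a continuous map $s_k\colon K^Q\to L$ by
\[
s_k(y)_t=y_{i/k}\quad\text{for }\tfrac{i-1}k\le t<\tfrac ik,\ i=1,\dots,k,\qquad s_k(y)_1=y_1 .
\]

\begin{lemma}\label{lem:grid}
Let $(\G_q)_{q\in Q}$ be a filtration such that
\begin{equation}\label{eq:sandwich}
\G_1=\F_1\qquad\text{and}\qquad\G_p\subseteq\F_t\subseteq\G_q\quad\text{whenever }p\le t<q .
\end{equation}
Let $\eta$ be a $K$-valued random variable, let $Y_q=\E[\eta\mid\G_q]$, and let $N$ be a \cadlag{} version of $\E[\eta\mid\F_t]$. Then $\E\|N-s_k(Y)\|^2\le1/k$.
\end{lemma}

\begin{proof}
We have $N_1=Y_1$. For $\frac{i-1}k\le t<\frac ik$, the triple $(Y_{(i-1)/k},N_t,Y_{i/k})$ is a martingale, so
\[
\E|Y_{i/k}-N_t|^2=\E|Y_{i/k}|^2-\E|N_t|^2\le\E|Y_{i/k}|^2-\E|Y_{(i-1)/k}|^2 .
\]
Integrate over $t$ and sum over $i$. The sum telescopes and is at most $\E|Y_1|^2/k\le1/k$.
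\end{proof}

\section{The space of filtered random variables}\label{sec:FR}
In this section $\M_0$ is replaced by an arbitrary Lusin space $S$. A \emph{filtered random variable} is a tuple $\X$ as before, in which $X$ is an $\F_1$-measurable $S$-valued random variable. By Lemma~\ref{lem:exist} and induction, each $\pp^r(\X)$ is a well-defined $\F_1$-measurable element of $\M_r$. The adapted distributions form a subspace $\FR(S)$ of $\prob(\M_\infty)$, which is separable and metrizable.

\subsection{Canonical representatives}

\begin{proposition}\label{prop:rep}
A probability $\mu$ on $\M_\infty$ belongs to $\FR(S)$ if and only if it is a martingale measure with $Z^{r+1}_1=\delta_{Z^r}$ a.s.\ for all $r\ge0$. In this case $\pp^\infty(\X^\mu)=Z$ a.s.
\end{proposition}

\begin{proof}
The components of $\pp^\infty(\X)$ are martingales in $(\F_t)$, hence in the smaller filtration generated by $\pp^\infty(\X)$. Also $\pp^{r+1}_1(\X)=\delta_{\pp^r(\X)}$. This proves necessity.

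Conversely, let $\mu$ have these properties, and let $f\in C_b(\M_r)$. The martingale $Z^{r+1}(f)$ is bounded and right-continuous, so it remains a martingale in the usual augmentation $(\F_t)$. Thus
\[
Z^{r+1}_t(f)=\E[Z^{r+1}_1(f)\mid\F_t]=\E[f(Z^r)\mid\F_t].
\]
So $Z^{r+1}$ is a \cadlag{} version of $\law(Z^r\mid\F_t)$. Starting from $\pp^0(\X^\mu)=Z^0$, the uniqueness in Lemma~\ref{lem:exist} gives $\pp^r(\X^\mu)=Z^r$ a.s.\ for all $r$.
\end{proof}

\subsection{Compactness}
The next theorem is the core of the paper. Its proof does not use Proposition~\ref{prop:rep}. Part (b) will take care of adaptedness.

\begin{theorem}\label{thm:select}
Let $\X^n$ be filtered random variables such that $\law(X^n)$ converges in $\prob(S)$.
\begin{enumerate}[label=(\alph*)]
\item There is a filtered random variable $\X$, on a completed standard Borel probability space, such that $\pp^\infty(\X^n)\inlaw\pp^\infty(\X)$ along a subsequence.
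\item Let $f_j\colon S\to[0,1]$ be continuous and $q_j\in Q$, for $j\in\N$. If $f_j(X^n)$ is $\F^n_{q_j}$-measurable for all $n$ and $j$, then $\X$ can be chosen so that $f_j(X)$ is $\F_{q_j}$-measurable for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a test map $\phi_r$ of each $\M_r$, and let $J_r\colon\M_{r+1}\to L$ be the embedding \eqref{eq:J}. For (b), include a positive multiple of each $f_j$ among the coordinates of $\phi_0$.

\emph{Step 1: a limit at rational times.}
Write $Z^{n,r}=\pp^r(\X^n)$ and put
\[
Y^{n,r}_q=\E[\phi_r(Z^{n,r})\mid\F^n_q],\qquad
U^n=\big(X^n,(Y^{n,r}_q)_{r\ge0,\,q\in Q}\big)\in\Omega:=S\times K^{\N_0\times Q}.
\]
Regard $S$ as a Borel subset of $K$. By (W2), we may pass to a subsequence along which $\law(U^n)$ converges to a probability $\P$ on the compact space $K\times K^{\N_0\times Q}$. The first marginal of $\P$ is $\lim_n\law(X^n)\in\prob(S)$, so $\P(\Omega)=1$. Let $U=(X,(Y^r_q)_{r,q})$ be the identity on $(\Omega,\P)$. By (W1), $U^n\inlaw U$ in $\Omega$.

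\emph{Step 2: the filtration.}
Let $\F=\F_1=\G_1$ be the completed Borel $\sigma$-algebra of $\Omega$. For rational $q<1$, let $\G_q$ be generated by the null sets and the variables $Y^r_p$ with $r\ge0$ and $p\le q$. For $t<1$ put $\F_t=\bigcap_{q>t}\G_q$. The usual conditions and \eqref{eq:sandwich} hold, so
\[
\X=(\Omega,\F,\P,(\F_t)_{t\in[0,1]},X)
\]
is a filtered random variable. Write $Z^r=\pp^r(\X)$.

Let $h$ be a bounded continuous function of the $Y$-coordinates with time index at most $q$. Then $h(U^n)$ is $\F^n_q$-measurable, so $\E[(Y^{n,r}_1-Y^{n,r}_q)\,h(U^n)]=0$. Letting $n\to\infty$ gives $\E[(Y^r_1-Y^r_q)\,h(U)]=0$, and therefore
\begin{equation}\label{eq:mart}
Y^r_q=\E[Y^r_1\mid\G_q].
\end{equation}

\emph{Step 3: the prediction processes converge.}
We show by induction on $r$ that
\begin{equation}\label{eq:ind}
V^n_r:=(U^n,Z^{n,0},\dots,Z^{n,r})\ \inlaw\ V_r:=(U,Z^0,\dots,Z^r).
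\end{equation}
For $r=0$ this is Step 1. Assume \eqref{eq:ind} for some $r$. The identity $Y^{n,r}_1=\phi_r(Z^{n,r})$ is a closed condition on $V^n_r$, so (W4) gives $Y^r_1=\phi_r(Z^r)$ a.s. Together with \eqref{eq:mart} and the definition of $Z^{r+1}$, this yields
\[
Y^r_q=\E[\phi_r(Z^r)\mid\G_q],\qquad (J_rZ^{r+1})_t=\E[\phi_r(Z^r)\mid\F_t].
\]
Hence Lemma~\ref{lem:grid} applies to $\X$. It also applies to each $\X^n$, with $\F^n_q$ in the role of $\G_q$. Thus, for all $n$ and $k$,
\[
\E\|J_rZ^{r+1}-s_k(Y^r)\|\le k^{-1/2},\qquad \E\|J_rZ^{n,r+1}-s_k(Y^{n,r})\|\le k^{-1/2}.
\]
For a bounded function $F$ that is $1$-Lipschitz for a sum metric, it follows that
\begin{multline*}
\big|\E F(V^n_r,J_rZ^{n,r+1})-\E F(V_r,J_rZ^{r+1})\big|\\
\le2k^{-1/2}+\big|\E F(V^n_r,s_k(Y^{n,r}))-\E F(V_r,s_k(Y^r))\big|.
\end{multline*}
The last term tends to $0$ as $n\to\infty$, by \eqref{eq:ind} and the continuity of $s_k$. Since $k$ is arbitrary, we obtain $(V^n_r,J_rZ^{n,r+1})\inlaw(V_r,J_rZ^{r+1})$. As $J_r$ is an embedding, (W1) gives \eqref{eq:ind} for $r+1$. By (W3), this proves (a).

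For (b), let $\pi_j$ be the multiple of a coordinate function on $K$ for which $f_j=\pi_j\circ\phi_0$. The hypothesis gives $f_j(X^n)=\pi_j(Y^{n,0}_{q_j})$ a.s., which is a closed condition on $U^n$. So $f_j(X)=\pi_j(Y^0_{q_j})$ a.s., and this variable is measurable for $\G_{q_j}\subseteq\F_{q_j}$.
\end{proof}

\begin{corollary}\label{cor:FR}
A set $\mathcal A\subseteq\FR(S)$ is relatively compact if and only if $\{\law(X):\X\in\mathcal A\}$ is relatively compact in $\prob(S)$. If $S$ is Polish, then so is $\FR(S)$.
\end{corollary}

\begin{proof}
The map $\X\mapsto\law(X)$ is continuous, because $\E f(X)=\E[\pp^1_1(\X)(f)]$ for $f\in C_b(S)$ and evaluation at time $1$ is continuous. This gives one implication, and Theorem~\ref{thm:select}(a) gives the other.

Let $S$ be Polish. Take a compatible metric $d$ on $\FR(S)$ and a complete compatible metric $\rho$ on $\prob(S)$. Then $d(\X,\Y)+\rho(\law(X),\law(Y))$ is a compatible metric on $\FR(S)$. Along a Cauchy sequence for this metric, the laws converge. By Theorem~\ref{thm:select}(a) the sequence has a convergent subsequence, so it converges.
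\end{proof}

\section{Adapted filtered processes}\label{sec:adapted}
We return to $S=\M_0=D([0,1];\R^d)$ with the $J_1$-topology. Then $\FP\subseteq\FR(\M_0)$.

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
If $X$ is adapted, then $(e_t)_\#\pp^1_t(\X)=\delta_{X_t}$. Together with Proposition~\ref{prop:rep}, this proves necessity.

Conversely, let $\mu$ be a consistently terminating martingale measure. Fix $t$ and a Borel set $B\subseteq\R^d$. The martingale $N_s=Z^1_s(e_t^{-1}B)$ takes values in $[0,1]$, and $N_t\in\{0,1\}$ by (T1). Hence
\[
\E|N_1-N_t|^2=\E N_1^2-\E N_t^2\le\E N_1-\E N_t=0 .
\]
Letting $B$ run through a countable generating algebra gives $(e_t)_\#Z^1_1=(e_t)_\#Z^1_t$ a.s. So almost surely all marginals of $Z^1_1$ at times in $Q$ are Dirac measures. A path is determined by its values on $Q$, so $Z^1_1=\delta_{Z^0}$ a.s. Moreover $\delta_{Z^0_t}=(e_t)_\#Z^1_t$ a.s., so $Z^0$ is adapted. Proposition~\ref{prop:rep} completes the proof.
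\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:FR}, it suffices to show that $\FP$ is closed in $\FR(\M_0)$. Fix a homeomorphism $g\colon\R\to(0,1)$ and set
\[
f_{q,i}(x)=\int_0^q g(x^i_s)\,ds,\qquad q\in Q,\ i=1,\dots,d .
\]
These functions are continuous on $\M_0$, since $J_1$-convergence implies convergence almost everywhere. If $X$ is adapted, each $f_{q,i}(X)$ is $\F_q$-measurable. The converse holds too. Indeed, for $t<1$ the variable $g(X^i_t)$ is the limit of
\[
\frac{f_{q',i}(X)-f_{q,i}(X)}{q'-q}
\]
as rationals $t<q<q'$ decrease to $t$, and the filtration is right-continuous.

Now let $\X^n\in\FP$ converge in $\FR(\M_0)$. Then the laws converge, and Theorem~\ref{thm:select}(b), applied to the $f_{q,i}$, gives an adapted subsequential limit. So the limit belongs to $\FP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
For the first claim, apply Theorem~\ref{thm:select} with the functions $f_{q,i}$ to a constant sequence.

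For the second, Theorem~\ref{thm:main} and Prohorov's theorem on $\M_0$ give compact sets $C_k\subseteq\M_0$ such that the range of the given map lies in
\[
\mathcal A=\Big\{\mu\in\FP:\int Z^1_1(C_k)\,d\mu\ge1-\tfrac1k\text{ for all }k\Big\}.
\]
The integral is the probability that $X\in C_k$. So $\mathcal A$ is closed, and it is compact by Theorem~\ref{thm:main}. It is convex, because the conditions in Theorem~\ref{thm:rep} are preserved under mixtures. For a test map $\phi$ of $\M_\infty$, the affine embedding $\mu\mapsto\mu(\phi)$ identifies $\mathcal A$ with a nonempty compact convex subset of $\ell^2$. Schauder's theorem gives a fixed point in $\mathcal A$.
\end{proof}

\begin{remark}
The same arguments cover the following variants from \cite{BPSZ}.
\begin{enumerate}[label=(\alph*)]
\item The compactness criterion holds for the topology induced by $\law(\pp^r(\X))$ with $r$ finite. This topology lies between the adapted weak topology and the one induced by $\law(X)$.
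\item It also holds for paths in a Polish space $E$, with the $J_1$-topology, the Meyer--Zheng topology or, for continuous paths, the uniform topology. These path spaces are Lusin, and in $f_{q,i}$ one uses the coordinates of an embedding $E\to K$.
\item The space $\FR(S)$ is Lusin whenever $S$ is. Let $S\subseteq K$ be Borel. By (W1) and induction, the spaces $\M_r$ over $S$ are subspaces of those over $K$. So $\FR(S)$ is the Borel subset $\{\X:\P(X\in S)=1\}$ of the compact metrizable space $\FR(K)$.
\end{enumerate}
\end{remark}

\end{document}
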